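\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\un}{\mathbf 1}
\newcommand{\rT}{\mathrm T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bN}{\mathbf N}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\hQ}{\widehat Q_p}
\newcommand{\hZ}{\widehat Z_p}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

\title{\textsc{The scaling limits of weighted unrooted trees\\ with a given diameter}}
\author{Claude}
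\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample an unrooted unlabelled plane tree of diameter $p$ with probability proportional to $\prod_v w_{\deg(v)-1}$, where the nonnegative weights $w_j$ are arbitrary and may depend on $p$. We determine all the scaling limits of these trees as $p\to\infty$, both in the Gromov--Hausdorff topology and for contour functions. We also give a necessary and sufficient condition on the weights for convergence to each non-degenerate limit. Wang had proved convergence to unrooted L\'evy trees for (sub)critical probability weights under two further assumptions. The full list consists of unrooted L\'evy trees biased exponentially by their mass, a family of trees with finitely many leaves, and stars. For a fixed weight sequence, the only limits are the stable trees and the segment, and we find the exact domain of attraction of each.
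\end{abstract}

\section{Introduction}

Large Galton--Watson trees are described by the Brownian tree of Aldous \cite{Al} and, more generally, by the L\'evy trees of Le Gall \& Le Jan \cite{LGLJ}; the general invariance principle is due to Duquesne \& Le Gall \cite{DLG}. Conditioning on the exact height was treated by Le Gall \cite{LG} when the variance is finite (see also Bertoin, Curien \& Riera \cite{BCR}) and by Abraham \& Delmas \cite{AD09} in the continuum. For an unrooted tree, the diameter takes the place of the height. Duquesne \& Wang \cite{DWa} were thus led to the \emph{unrooted L\'evy trees}, which consist of two independent L\'evy trees of equal height glued at their roots.

We study the following discrete model. Given nonnegative numbers $w=(w_j)_{j\ge0}$, attach to each unrooted unlabelled plane tree $t$ the weight
\[
W(t)=\prod_{v\text{ vertex of }t}w_{\deg(v)-1}.
\]
Let $Z_p$ be the total weight of the trees of diameter $p$. When $0<Z_p<\infty$, let $\rT_p$ be a random tree of diameter $p$ with law $Q_p=W/Z_p$. The model was introduced by Wang \cite{W}. Her main theorem states that the rescaled contour function of $\rT_p$ converges to that of an unrooted L\'evy tree, provided that the $w=w^{(p)}$ are probability laws with mean at most $1$, that the associated random walks converge to a L\'evy process satisfying Grey's condition, and that an extinction condition holds.

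Here we assume only that $\rT_p$ is defined, and we ask when it has a scaling limit and what the limit can be. Theorem \ref{main} gives a necessary and sufficient condition for convergence to a limit other than a star, and identifies the limit. It also shows that in this case Gromov--Hausdorff convergence already forces convergence of the contour function. Two families of limits appear beyond those of \cite{W}. The first consists of L\'evy trees biased by a growing exponential of their mass, where the bias cannot be absorbed in the branching mechanism. The second consists of trees with finitely many leaves, and for these the symmetries of plane trees remain visible in the limit. Theorem \ref{degen} treats the stars and lists all the remaining limits of contour functions. Corollary \ref{fixed} settles the case of weights that do not depend on $p$.

The closest results that we know of, apart from \cite{W}, are the following. Ramzews \& Stufler \cite{RS} consider general fixed weights on unrooted plane trees, but condition on the size. Duquesne \& Winkel \cite{DWi} prove Gromov--Hausdorff invariance principles for rooted Galton--Watson forests, supercritical ones included; their limits are L\'evy forests or Galton--Watson forests with exponential edge lengths. Supercriticality alone would give no new L\'evy tree here, since a supercritical L\'evy tree with a given height is distributed as a subcritical one (see Abraham \& Delmas \cite{AD26}).

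We borrow from \cite{W} the decomposition of a plane tree at its center. Our main tool is leaf erasure, which goes back to Kesten \cite{Ke} and Neveu \cite{Ne}, and whose use for tightness and limit theorems comes from \cite{EPW,DWi}. We also use the decomposition along the first tip of Geiger \& Kersting \cite{GK}. To deal with arbitrary weights, we rescale their generating function around the total weight of the trees of height less than about $p/2$. The usual rescaling is around a fixed point, which need not exist here.

Section \ref{prelim} sets up the notation and Section \ref{results} contains the statements. The proofs occupy Sections \ref{pfprop} to \ref{pfcor}.

\section{Preliminaries and notation}\label{prelim}

The integer $p\ge3$ tends to infinity along an arbitrary infinite set, and we put
\[
n=\fl{(p-1)/2},\qquad\text{so that }p\in\{2n+1,\,2n+2\}.
\]
The weights $w=w^{(p)}$ are subject only to $0<Z_p<\infty$. We usually drop the dependence on $p$. We write \emph{whp} for ``with probability tending to $1$''. Constants denoted by $C$ do not depend on $p$.

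\subsection{Weighted ordered trees}

For an ordered rooted tree $t$, let $|t|$ be its number of vertices and $\Gamma(t)$ its height. Let $j(u)$ be the number of children of a vertex $u$, and put $w(t)=\prod_{u\in t}w_{j(u)}$. Set
\[
g(s)=\sum_{j\ge0}w_js^j,\qquad q_0=0,\qquad q_{k+1}=g(q_k),\qquad d_k=q_{k+1}-q_k,\qquad \beta_k=g'(q_k).
\]
Then $q_k$ and $d_k$ are the total weights of the trees of height $<k$ and of height $k$. We denote by $P_{<k}$ and $P_k$ the corresponding probability laws. The decomposition of Section \ref{center} shows that $0<Z_p<\infty$ forces $0<d_k<\infty$ for $k\le n$. Since $g$ is increasing and convex,
\begin{equation}\label{convex}
g(s)>s\ \text{ on }[0,q_n],\qquad\qquad \beta_{k-1}\le d_k/d_{k-1}\le\beta_k\quad(1\le k\le n).
\end{equation}
In particular $k\mapsto\log d_k$ is convex. For $z\in(0,1]$, we write $q_k(z)$ and $d_k(z)$ for the quantities attached to the weights $zw$, under which $t$ has weight $z^{|t|}w(t)$.

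\subsection{Plane trees and their centers}\label{center}

Take a plane tree $t$ of diameter $p$. Remove its central vertex if $p$ is even, and the edge between its two centers if $p$ is odd. What remains is a list $(t_1,\dots,t_j)$ of ordered rooted trees, defined up to cyclic shifts. Their heights are at most $n$, and $K\ge2$ of them, which we call \emph{tall}, have height $n$. Let $A=A(t)$ be the number of cyclic shifts that fix the list. Then $A\le K$, and $t$ corresponds to exactly $j/A$ lists.

Give a list the weight $\gamma_j\prod_iw(t_i)$, where $G(s)=\sum_j\gamma_js^j$ equals $s^2/2$ for odd $p$ and $\int_0^sg$ for even $p$. The lists corresponding to $t$ then have total weight $W(t)/A(t)$. The total weight of all lists is
\[
\hZ=G(q_{n+1})-G(q_n)-d_nG'(q_n)=\tfrac12\rho_p\,d_n^2,
\]
where
\begin{equation}\label{rho}
\rho_p=1\quad(p\text{ odd}),\qquad\qquad\rho_p=\frac2{d_n^2}\int_{q_n}^{q_{n+1}}\big(g(s)-g(q_n)\big)\,ds\quad(p\text{ even}).
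\end{equation}
Let $\hQ$ be the resulting law on lists, and also its image on plane trees. We keep the notation $\rT_p$ for the random tree under $\hQ$. Under this law, given their heights, the trees of the list are independent, and a tree of height $k$ has law $P_k$. Marking two tall trees gives
\begin{equation}\label{KK}
\hQ[K(K-1)]=d_n^2\,G''(q_{n+1})/\hZ .
\end{equation}

\begin{lem}\label{sym}
(i) If $A$ is tight under $Q_p$, then $\hQ\le CQ_p$, and a sequence of events holds whp under $Q_p$ if and only if it does under $\hQ$.

(ii) With $\eta=\max_tP_n(t)$, we have $\hQ[A-1\mid K]\le(K-1)\eta^{K/2}$.
\end{lem}
\pf we have $\hQ(t)=Q_p(t)A(t)^{-1}/Q_p[A^{-1}]$, and in particular $Q_p(t)\le A(t)\hQ(t)$. This gives (i). The nontrivial shifts that fix the list induce distinct nontrivial shifts that fix the sublist of tall trees. There are $K-1$ candidates. Each has at most $K/2$ cycles, so it fixes the sublist with probability at most $\eta^{K/2}$. \cqfd

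\subsection{Leaf erasure}\label{erasure}

Let $0\le k<n$. For an ordered tree $t$, let $R_kt$ be the ordered tree formed by the vertices whose subtree has height at least $k$. Applying $R_k$ to every tree of the list and dropping the empty ones defines $R_k\rT_p$. We write $N_k$ for the number of leaves of the erased tree. The trees $t$ with a given nonempty erasure $s$ have total weight
\begin{equation}\label{erased}
\prod_{u\in s}w^{[k]}_{j(u)},\qquad\text{where}\quad w^{[k]}_0=d_k,\qquad w^{[k]}_j=g^{(j)}(q_k)/j!\quad(j\ge1).
\end{equation}
For an erased list of $j$ trees, the center contributes a further factor $G^{(j)}(q_k)/j!$.

Given the erased tree, the parts removed at its various vertices are independent. A leaf carries a tree with law $P_k$. A vertex with $j\ge1$ children carries $j+1$ forests $F_0,\dots,F_j$. They contain $i_0,\dots,i_j$ trees with probability proportional to $w_{j+i}\,q_k^{\,i}$, where $i=i_0+\dots+i_j$, and these trees are independent with law $P_{<k}$. With square brackets denoting divided differences, this gives
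\begin{equation}\label{divided}
\bE\big[z_0^{|F_0|}\cdots z_j^{|F_j|}\big]=g\big[q_k(z_0),\dots,q_k(z_j)\big]\big/w^{[k]}_j .
\end{equation}

We encode $R_kt$ by a pair $(\sigma,\ell)$. The \emph{shape} $\sigma$ is the ordered tree formed by the vertices with $j(u)\neq1$. For $u\in\sigma$, $\ell_u\ge0$ is the number of vertices in the \emph{chain} of one-child vertices that immediately precedes $u$. The root of $\sigma$ is denoted by $\varnothing$. From \eqref{erased} we get, for $k\le i\le n$,
\begin{gather}
P_n(\ell_\varnothing\ge n-i)=\beta_k^{\,n-i}\,d_i/d_n,\qquad \hQ(\text{the erased list has two trees})=G''(q_k)/\rho_p,\label{trunk}\\
\hQ(R_k\rT_p\text{ is a path})=\beta_k^{\,p-2k-1}\,d_k^2\big/\big(\rho_p\,d_n^2\big).\label{path}
\end{gather}
Together with \eqref{convex}, the first formula also gives
\begin{equation}\label{pathbound}
P_n(N_k=1)=\beta_k^{\,n-k}\,d_k/d_n\le(\beta_k/\beta_i)^{n-i}\qquad(k\le i<n).
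\end{equation}

\subsection{Contour functions and L\'evy trees}\label{levy}

Let $\cE$ be the space of pairs $(H,\zeta)$, where $\zeta\geq 0$ and $H:\mathbb R_+\to\mathbb R_+$ is continuous and vanishes at $0$ and on $[\zeta,\infty)$. It is Polish for the distance $\|H-H'\|_\infty+|\zeta-\zeta'|$. Concatenation is continuous on $\cE$. So is the map sending $H$ to the compact real tree that it codes, for the Gromov--Hausdorff (GH) topology.

If $t$ is an ordered tree with contour function $C(t)$ and $b>0$, the \emph{$b$-contour} of $t$ is the function $s\mapsto n^{-1}C_{2bs}(t)$, with $\zeta=(|t|-1)/b$. As in \cite{W}, the contour function of $\rT_p$ is obtained by rooting it at a uniform central edge, that is, at the edge leading from the root of a uniformly chosen tall tree towards the center. Up to bounded errors in time and space, it records the distance to the center along a tour of the tree. We write $\rT_p/n$ for $\rT_p$ with distances divided by $n$, so that all limits have diameter $2$.

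A \emph{branching mechanism} is a function
\[
\psi(\lam)=a_1\lam+a_2\lam^2+\int_{(0,\infty)}(e^{-\lam x}-1+\lam x)\,\pi(dx),
\]
with $a_1,a_2\ge0$, $\int(x\wedge x^2)\,\pi(dx)<\infty$ and $\int^\infty d\lam/\psi(\lam)<\infty$. Let $\bN_\psi(\,\cdot\mid\Gamma=1)$ be the law on $\cE$ of the height process of the $\psi$-L\'evy tree conditioned to have height $1$ (see \cite{AD09}). The concatenation of two independent copies codes the unrooted $\psi$-L\'evy tree of diameter $2$.

The next statement is Proposition 2 of \cite{W}; we need it only to identify our limits. Let $\mu_n$ be offspring laws with mean at most $1$, not carried by $\{0,1\}$, and let $(b_n)$ be a nondecreasing sequence of positive integers. Let $J_1,J_2,\dots$ be independent with law $\mu_n$, and let $\tau_n$ be a Galton--Watson tree with offspring law $\mu_n$. Suppose that
\begin{equation}\label{wang}
\frac n{b_n}\sum_{i\le b_n}(J_i-1)\xrightarrow{(d)}X,\qquad\liminf_{n\to\infty}\bP\big(\Gamma(\tau_n)<\fl{rn}\big)^{b_n/n}>0\quad\text{for all }r>0,
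\end{equation}
where $\bE[e^{-\lam X}]=e^{\psi(\lam)}$. Then the $b_n$-contour of $\tau_n$, conditioned on $\Gamma(\tau_n)=n$, converges in law in $\cE$ to $\bN_\psi(\,\cdot\mid\Gamma=1)$.

\section{Main results}\label{results}

The non-degenerate limits are indexed by the following functions. A \emph{profile} is a continuous, non-affine function $\Psi:[0,L)\to(0,\infty)$, with $L\in(0,\infty]$, which is smooth on $(0,L)$ and satisfies
\begin{equation}\label{profile}
\Psi(0)=1,\qquad(-1)^j\Psi^{(j)}\ge0\ \text{ for all }j\ge2,\qquad\int_0^L\frac{d\lam}{\Psi(\lam)}=1 .
\end{equation}
We define $v(h)$ for $0<h\le1$ by $\int_{v(h)}^Ld\lam/\Psi(\lam)=h$. The discrete counterpart of $\Psi$ is
\[
\Psi_p(\lam)=\frac{g(s)-s}{d_n}\quad\text{with }s=q_n-\lam nd_n,\qquad0\le\lam\le L_p:=\frac{q_n}{nd_n}.
\]
The notation $\Psi_p\to\Psi$ means that $\liminf L_p\ge L$ and that $\Psi_p(\lam)\to\Psi(\lam)$ for every $\lam<L$. We begin with rooted trees.

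\begin{prop}\label{rooted}
To each profile $\Psi$ corresponds a law $\bP^\Psi$ on $\cE$ with the following properties.

(i) If $\Psi_p\to\Psi$, then the $(q_n/d_n)$-contour of a tree with law $P_n$ converges in law to $\bP^\Psi$.

(ii) If $L<\infty$, the tree coded under $\bP^\Psi$ has finitely many leaves, and it has no branching with a probability in $(0,1)$. If $L=\infty$, this probability is $0$.

(iii) If $L=\infty$, one can write $\Psi(\lam)=\theta+\psi(\lam-\lam_*)$ for $\lam\ge\lam_*\vee0$, with $\theta\ge0$, $\lam_*\in\mathbb R$ and $\psi$ a branching mechanism. For any such representation,
\begin{equation}\label{tilt}
\bP^\Psi(dH)=\frac{e^{\theta\zeta}\;\bN_\psi(dH\mid\Gamma=1)}{\bN_\psi[\,e^{\theta\zeta}\mid\Gamma=1]}.
\end{equation}
\end{prop}

A \emph{star} consists of $N\ge2$ arms of length $1$ glued at one end. For $N=2$ we call it \emph{the segment}. We define $\bQ^\Psi$ as the law of the concatenation of two independent samples of $\bP^\Psi$, biased by
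\[
1+\un_{\{\text{the coded tree is the segment}\}}.
\]
The bias has no effect when $L=\infty$.

\begin{thm}\label{main}
Let $w^{(p)}$ be any nonnegative weights with $0<Z_p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\rT_p/n$ converges in law for the GH topology, and the limit is not almost surely a star.
\item[(b)] $\rho_p\to1$, and $d_{\fl{hn}}/d_n$ has a finite limit $f(h)$ for every $h\in(0,1)$, where $f(1-)=1$ and $f$ is not of the form $h\mapsto e^{c(h-1)}$.
\item[(c)] $\rho_p\to1$ and $\Psi_p\to\Psi$ for some profile $\Psi$.
\item[(d)] For some sequence $(b_p)$ and some profile $\Psi$, the $b_p$-contour of $\rT_p$ converges in law to $\bQ^\Psi$.
\end{itemize}
In this case the profiles in (c) and (d) agree, $f=\Psi\circ v$, and one may take $b_p=q_n/d_n$. Every profile occurs, and distinct profiles give distinct GH limits.
\end{thm}

\begin{rem}
The unrooted $\psi$-L\'evy tree of diameter $2$ corresponds to the profile $\Psi(\lam)=\psi(u+\psi(u)\lam)/\psi(u)$, where $\int_u^\infty d\lam/\psi(\lam)=1$. This is the case $\theta=0$ of \eqref{tilt}, because replacing $\psi$ by $\psi(c\,\cdot)/c$ only changes the time scale of the height process. Up to scaling, these are the limits found in \cite{W}. For probability weights with mean at most $1$, the condition $\rho_p\to1$ can be dropped from (b) and (c): it is void for odd $p$, and $\beta_{\fl{n/2}}\le\rho_p\le1$ for even $p$, with $\beta_{\fl{n/2}}\to1$ by \eqref{cj} below.
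\end{rem}

\begin{rem}
New limits arise in the simplest case $W(t)=x^{|t|}$. Fix $\vartheta\in(0,\pi)$ and take $x=1/(4\cos^2(\vartheta/n))$, just above the critical value $1/4$. Then $g(s)=x/(1-s)$, and by induction $q_k=\sqrt x\,\sin(k\vartheta/n)/\sin((k+1)\vartheta/n)$. Condition (b) holds, with
\[
f(h)=\frac{\sin^2\vartheta}{\sin^2(\vartheta h)},\qquad\Psi(\lam)=\sin^2\vartheta+\Big(\cos\vartheta+\frac{\vartheta\lam}{\sin\vartheta}\Big)^2 .
\]
The limit is a Brownian tree of diameter $2$ biased exponentially by its mass. It is not an unrooted $\psi$-L\'evy tree for any $\psi$. Indeed, this polynomial has no real zero, whereas the analytic continuation of a profile of Remark 1 tends to $0$ at $-u/\psi(u)$.
\end{rem}

\paragraph{Degenerate limits.} Two families of contour functions code stars. The first is a concatenation of $N\ge2$ symmetric triangular \emph{tents} of height $1$ and of deterministic duration $c>0$, where $N$ is random.

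For the second, let $(S_x)_{0\le x\le2}$ be a strictly increasing subordinator. Write $S=S^1+S^2$ by halving the drift and cutting each jump at an independent uniform point. The clock of a tour around $[0,2]$, started from the midpoint, is
\[
V(x)=\begin{cases}S^1_{1+x}-S^1_1,&0\le x\le1,\\ V(1)+S^2_2-S^2_{(3-x)-},&1\le x\le3,\\ V(3)+S^1_{x-3},&3\le x\le4.\end{cases}
\]
Put $\zeta=V(4)$ and $H_s=\mathrm{dist}(V^{-1}(s),2\mathbb Z)$ for $s\le\zeta$. For $\omega\in[0,1]$, let $\bM^{S,\omega}$ be the law of $(H,\zeta)$ biased by $1+\omega\un_{\{S\text{ has no jump}\}}$.

\begin{thm}\label{degen}
Let $w^{(p)}$ be any nonnegative weights with $0<Z_p<\infty$.

(i) $\rT_p/n$ converges to the segment if and only if $A(\rT_p)$ is tight (which is automatic for odd $p$) and the right side of \eqref{path} tends to $1$ for $k=\fl{\ep n}$ and every $\ep\in(0,1)$.

(ii) Let $N\ge2$ be a random integer with $\bP(N\ge3)>0$. Then $\rT_p/n$ converges to the star with $N$ arms if and only if $w_1^{\,n}\to\infty$ and the number of leaves of $\rT_p$ converges in law to $N$.

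(iii) If the $b_p$-contour of $\rT_p$ converges in law in $\cE$ for some $(b_p)$, then the limit is $\bQ^\Psi$ up to a linear change of time, or a concatenation of tents, or a law $\bM^{S,\omega}$. All of these occur, with any law for $N$, along even values of $p$.
\end{thm}

The GH limits are therefore exactly the trees coded under the laws $\bQ^\Psi$ and the stars with a random number of arms.

\begin{cor}\label{fixed}
Suppose that $w$ does not depend on $p$, that $w_j>0$ for some $j\ge2$, and that $0<Z_p<\infty$ for all $p\ge3$. Then $\rT_p/n$ converges in law for the GH topology, as $p$ runs through all integers, if and only if $g$ has a smallest fixed point $\xi$ and the probability law $\mu(j)=w_j\xi^{j-1}$, with mean $m$, satisfies one of the following.
\begin{itemize}
\item[(1)] $m=1$ and $\mu$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. The limit is then the unrooted $\alpha$-stable tree of diameter $2$.
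\item[(2)] $m<1$ and $\sum_{j>x}j\mu(j)=o(1/\log x)$ as $x\to\infty$. The limit is then the segment.
\end{itemize}
\end{cor}

\section{Proof of Proposition \ref{rooted}}\label{pfprop}

Put $v_k=(q_n-q_k)/(nd_n)$. The recursion $q_{k+1}=g(q_k)$ becomes an Euler scheme:
\begin{equation}\label{euler}
v_0=L_p,\qquad v_n=0,\qquad\Psi_p(v_k)=d_k/d_n,\qquad v_{k+1}=\Phi_p(v_k),
\end{equation}
where $\Phi_p(\lam)=\lam-\Psi_p(\lam)/n$. The map $\Phi_p$ is increasing, since it is conjugate to $g$. Each function $(-1)^j\Psi_p^{(j)}$, $j\ge0$, is convex. Hence, by induction on $j$, pointwise convergence of $\Psi_p$ on an open interval implies locally uniform convergence of all its derivatives.

\begin{lem}\label{analytic}
The following are equivalent.
\begin{itemize}
\item[(A)] $d_{\fl{hn}}/d_n\to f(h)<\infty$ for all $h\in(0,1)$, and $f(1-)=1$.
\item[(B)] $\Psi_p\to\Psi$, where $\Psi$ has all the properties of a profile except that it may be affine.
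\end{itemize}
In this case $f=\Psi\circ v$, $v_{\fl{hn}}\to v(h)$ and $L_p\to L$. If $L<\infty$, then $\Psi_p^{(j)}(L_p)\to\Psi^{(j)}(L-)\in\mathbb R$ for all $j\ge0$. Finally, $\phi:=\log f$ satisfies $\phi'=-\Psi'\circ v$, so it is affine if and only if $\Psi$ is.
\end{lem}
\pf assume (A). By log-convexity, if $f(h_0)=0$ then $f$ vanishes on $(h_0,1)$, which is excluded. So $f$ is positive and continuous, and the convergence is locally uniform on $(0,1)$. Since $d_i\le d_k\vee d_n$ for $k\le i\le n$, dominated convergence gives $v_{\fl{hn}}\to v(h):=\int_h^1f$. Put $L=v(0+)$ and $\Psi=f\circ v^{-1}$, with $f(1)=1$. Clearly $\liminf L_p\ge L$. The points $v_k$ become dense in $(0,L)$, so \eqref{euler} and convexity give $\Psi_p\to\Psi$. The sign conditions pass to the limit, and the substitution $\lam=v(h)$ gives $\int_0^Ld\lam/\Psi=1$.

Assume (B) and fix $\lam<\lam'<L$. The convex functions $\Psi_p$ converge uniformly on $[0,\lam']$, because their limit is continuous there. For large $p$ we have $\Phi_p(\lam')>\lam$, so $v_{k+1}\le\lam$ implies $v_k<\lam'$. Uniformly over such $k$, we get $\int_{v_{k+1}}^{v_k}dx/\Psi(x)=(1+o(1))/n$. Summing backwards from $v_n=0$ gives $v_{\fl{hn}}\to v(h)$, and (A) follows from \eqref{euler}.

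Suppose now that $L<\infty$, and put $M_p=L_p\wedge(L+1)$. For $j\ge2$ the function $|\Psi_p^{(j)}|$ is nonincreasing. So $\Psi_p$ and each of its derivatives are bounded on $[L/2,M_p]$, uniformly in $p$. As $\Phi_p$ is increasing, induction gives $v_k\ge M_p-Ck/n$ as long as the right side exceeds $L/2$. Thus $\limsup M_p\le v(\ep)+C\ep$ for small $\ep$, and $L_p\to L$. The same bounds give the convergence of the derivatives at $L_p$. The last claim follows from $v'=-f$. \cqfd

Until further notice, $\Psi_p\to\Psi$ for a profile $\Psi$, the tree $\tau$ has law $P_n$, and $b_p=q_n/d_n=nL_p$. We fix $\ep\in(0,1)$ and put $k=\fl{\ep n}$. If $L<\infty$ we also allow $\ep=0$, and then evaluate $\Psi$ and its derivatives at $v(0)=L-$. Set $c_j^{(p)}=(-1)^j\Psi_p^{(j)}(v_k)/j!$. Then
\begin{equation}\label{cj}
c^{(p)}_j\to c_j:=\frac{(-1)^j}{j!}\Psi^{(j)}(v(\ep)),\qquad\beta_k=1+\frac{c_1^{(p)}}n,\qquad w_j^{[k]}=\frac{d_n\,c_j^{(p)}}{(nd_n)^j}\quad(j\ne1).
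\end{equation}
In particular $\beta_{\fl{hn}}=1+O(1/n)$ for each $h\in(0,1)$. This has a consequence that we use twice. Let $x_{i_0}=q_{i_0}$, and suppose that $x_i\ge0$ and $0\le g(x_i)-x_{i+1}\le\Delta$ for $i_0\le i<n$. Then $0\le q_{i+1}-x_{i+1}\le\beta_i(q_i-x_i)+\Delta$, so that
\begin{equation}\label{perturb}
0\le q_i-x_i\le C_h\,n\Delta\qquad(i_0\le i\le hn).
\end{equation}

\begin{lem}\label{skeleton}
Let $(\sigma,\ell)$ encode $R_k\tau$. Then $(\sigma,\ell/n)$ converges in law to a pair $(\sigma,x)$ with density
\begin{equation}\label{density}
\prod_{u\in\sigma}c_{j(u)}\,e^{c_1x_u}
\end{equation}
on the set of trees with edge lengths $x$ and height $1-\ep$. On the part of this set where $u$ is the highest leaf, the reference measure is the Lebesgue measure of the coordinates other than $x_u$.
\end{lem}
\pf by \eqref{erased}, \eqref{cj} and the identity $\sum_uj(u)=|\sigma|-1$, a pair $(\sigma,\ell)$ of height $n-k$ has probability $n^{1-|\sigma|}\prod_uc^{(p)}_{j(u)}\beta_k^{\ell_u}$. For fixed $\sigma$ this yields Riemann sums for \eqref{density}, in which the vectors with two highest leaves are negligible. It remains to show that $\sigma$, or equivalently $N_k$, is tight.

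Let $y\in(0,1)$ and $\Delta=(1-y)d_k$. Define $x_k=q_k$ and $x_{i+1}=g(x_i)-\Delta$. By \eqref{erased}, $x_i-q_k$ is the sum of $y^{N_k}w(t)$ over the trees with $k\le\Gamma(t)<i$. Let $h\in(\ep,1)$ and $i=\fl{hn}$. Convexity and \eqref{perturb} give
\[
d_i\,P_i[y^{N_k}]=g(x_i)-x_i-\Delta\ge d_i-(\beta_i-1)(q_i-x_i)-\Delta\ge d_i-C_h'\Delta .
\]
Keeping only the trees with $\ell_\varnothing\ge n-i$, we obtain
\[
\liminf P_n[y^{N_k}]\ge e^{(1-h)c_1}\big(f(h)-C'_h(1-y)c_0\big).
\]
The right side tends to $1$ when $y\uparrow1$ and then $h\uparrow1$. This proves tightness. \cqfd

The only atom of the limit law is $\{|\sigma|=1\}$. Since $c_0=e^{\phi(\ep)}$ and $c_1=\phi'(\ep)$, its mass is
\begin{equation}\label{atom}
c_0\,e^{(1-\ep)c_1}=\exp\Big(-\int_\ep^1\big(\phi'(h)-\phi'(\ep)\big)\,dh\Big).
\end{equation}
By Bernstein's theorem on absolutely monotone functions, $\Psi$ is analytic on $(0,L)$. Being nonincreasing and not identically zero, $\Psi''$ is positive there. Thus $\phi'$ is strictly increasing and \eqref{atom} lies in $(0,1)$. If $L=\infty$, then $\Psi'(\infty)=\infty$ because $1/\Psi$ is integrable. Hence $\phi'(0+)=-\infty$, and \eqref{atom} tends to $0$ as $\ep\to0$.

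\paragraph{Proof of (i) and (ii).} If $L<\infty$, we apply Lemma \ref{skeleton} with $\ep=0$. The shape and the rescaled edge lengths of $\tau$ itself converge, and $n/b_p\to1/L$. Both claims follow.

Let $L=\infty$. Fix $\theta\ge0$, and put $z=e^{-\theta/b_p}$ and $v_i^\theta=(q_n-q_i(z))/(nd_n)$. For $i<n$ we have $0\le g(q_i(z))-q_{i+1}(z)\le(1-z)q_n\le\theta d_n$. So \eqref{perturb} gives
\begin{equation}\label{vtheta}
0\le v_i^\theta-v_i\le C_h\theta\qquad(i\le hn).
\end{equation}
The $v_i^\theta$ follow the Euler scheme of the function $z\Psi_p(\lam)-b_p(1-z)(1-\lam/L_p)$, which tends to $\Psi(\lam)-\theta$ locally uniformly. By \eqref{vtheta}, the functions $h\mapsto v^\theta_{\fl{hn}}$ have locally uniform subsequential limits on $(0,1)$. Each limit solves $y'=\theta-\Psi(y)$ with $y(0+)=\infty$, and separation of variables shows that there is only one such solution. Hence $v_k^\theta$ converges to some $y_\theta\ge y_0=v(\ep)$, and $y_\theta\to y_0$ as $\theta\to0$ by \eqref{vtheta}.

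Condition on $R_k\tau$, with a shape of positive limiting probability, and divide the sizes of the erased parts by $b_p$. By \eqref{divided}, their Laplace transforms converge to
\begin{align*}
&\big(\Psi(y_\theta)-\theta\big)/\Psi(y_0)=\lim d_k(z)/d_k&&\text{for the tree carried by a leaf,}\\
&(-1)^j\,\Psi[y_{\theta_0},\dots,y_{\theta_j}]/c_j&&\text{for the forests at a vertex with $j\ge2$ children,}\\
&\exp\big(-x\,(\Psi[y_{\theta_0},y_{\theta_1}]-\Psi'(y_0))\big)&&\text{for the two sides of a chain of length $(x+o(1))n$.}
\end{align*}
For the last line we use $g[q_k(z_0),q_k(z_1)]=1-\Psi_p[v_k^{\theta_0},v_k^{\theta_1}]/n$. All these limits tend to $1$ as the parameters tend to $0$, so the rescaled sizes converge in law. The first line shows that $\Psi(y_\theta)\ge\theta$. Therefore $y_\theta\to\infty$ and $\Psi[y_\theta,y_0]\to\infty$ as $\theta\to\infty$. So when $x>0$, each side of a chain has an almost surely positive limiting size.

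Cut each chain of $R_k\tau$ into $\lceil1/\ep\rceil$ pieces whose lengths differ by at most $1$. Mark the times at which the contour exploration enters one side of a piece, and also the final time. Let $H^{p,\ep}$ be the linear interpolation of the $b_p$-contour of $\tau$ at these times. By Lemma \ref{skeleton} and the preceding paragraph, the marked times and the heights at these times converge jointly in law, and the limiting times are distinct. So $H^{p,\ep}$ converges in law in $\cE$, to a limit that depends only on $\Psi$ and $\ep$.

Between two marked times, the rescaled contour oscillates by at most $2\ep+o(1)$. It is therefore within this distance of $H^{p,\ep}$. As $\ep$ is arbitrary, the laws of the contours form a Cauchy sequence for the Prokhorov distance. Their limit depends only on $\Psi$, and we call it $\bP^\Psi$. Lemma \ref{exist} below ensures that this defines $\bP^\Psi$ for every profile.

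Erasure of rooted real trees is GH-continuous \cite[Lemma 2.6]{EPW}. So, for any $L$, the $\ep$-erasure of the tree coded under $\bP^\Psi$ has law \eqref{density}. Letting $\ep\to0$ in \eqref{atom} completes the proof of (ii). \cqfd

\begin{lem}\label{exist}
For every profile $\Psi$, there are weights such that $\Psi_p\to\Psi$ and $\rho_p\to1$ as $p$ runs through all integers.
\end{lem}
\pf fix $c\in(0,L)$ and $0<\delta<\int_0^cd\lam/\Psi$, and set
\begin{equation}\label{model}
g(s)=s+\frac\delta{nc}\,\Psi\big(c(1-s)\big),\qquad0\le s\le1 .
\end{equation}
For large $n$ all the derivatives of $g$ are nonnegative on $[0,1)$. So $g$ is a power series with nonnegative coefficients \cite[Section VII.2]{Fe}. The numbers $u_i=c(1-q_i)$ satisfy $u_0=c$ and $u_{i+1}=u_i-\delta\Psi(u_i)/n$. Hence $u_n$ and $u_{n+1}$ tend to the number $u>0$ such that $\int_u^cd\lam/\Psi=\delta$. It follows that $\rho_p\to1$, and that $Z_p\le\hZ\,\hQ[K]<\infty$ by \eqref{KK}.

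Now let $c=c(n)\uparrow L$ and $\delta=\delta(n)\to1$, so slowly that these last two properties persist and $u_n\to0$. Then $L_p\sim c$, and $\Psi_p(\lam)=\Psi\big(u_n+\lam\delta\Psi(u_n)\big)/\Psi(u_n)\to\Psi(\lam)$. \cqfd

\paragraph{Proof of (iii).} Choose $\lam_*>0$ with $\Psi'(\lam_*)\ge0$. Bernstein's representation of the completely monotone function $\Psi''$ shows that $\Psi(\lam_*+\cdot)-\Psi(\lam_*)$ is a branching mechanism. So a representation exists.

Take any representation. If $\lam_*<0$, use it to extend $\Psi$ to $[\lam_*,\infty)$. We use the weights \eqref{model} with $c=c(n)$ a nondecreasing sequence of integers, and we put $b_n=nc\sim q_n/d_n$. Let $\xi=1-\lam_*/c$. By absolute monotonicity, formula \eqref{model} represents the power series $g$ on $[0,\xi]$ as well. Put
\[
z=\xi/g(\xi)=\exp\big(-(\theta+o(1))/b_n\big)\le1,\qquad\mu_n(j)=z\,w_j\,\xi^{j-1}.
\]
Then $\mu_n$ is a probability law with generating function $g(\xi s)/g(\xi)$ and with mean $z(1-\delta\psi'(0)/n)\le1$.

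Let us check \eqref{wang}. For $\lam\geq 0$ and $s=e^{-\lam/c}$, the Laplace transform of the normalized sum is
\[
\Big(\frac{z\,g(\xi s)}{\xi s}\Big)^{b_n}\longrightarrow e^{\Psi(\lam_*+\lam)-\theta}=e^{\psi(\lam)}.
\]
Moreover $\bP(\Gamma(\tau_n)<i)=q_i(z)/\xi$. By \eqref{vtheta}, this is $1-O(1/c)$ for $i=\fl{rn}$ and $r<1$, and hence for all $r>0$ by monotonicity.

Thus the $b_n$-contour of $\tau_n$ given $\Gamma(\tau_n)=n$ converges to $\bN_\psi(\,\cdot\mid\Gamma=1)$. On the other hand, this conditioned tree has law $P_n$ biased by $z^{|t|}$. By (i), its contour converges to $\bP^\Psi$ biased by $e^{-\theta\zeta}$. Comparing the two limits gives \eqref{tilt}. \cqfd

\section{Proof of Theorem \ref{main}}\label{pfmain}

Lemma \ref{analytic} shows that (b) and (c) are equivalent, and Lemma \ref{exist} shows that every profile occurs.

\paragraph{Condition (c) implies (d).} Let $b_p=q_n/d_n$. Take $k=0$ if $L<\infty$, and $k=\fl{\ep n}$ with a small $\ep>0$ otherwise. We first work under $\hQ$. By \eqref{trunk} and \eqref{cj}, the erased list has two trees whp. Given this event, the two tall trees are independent with law $P_n$. Other trees can be present in the list only if $p$ is even and $L=\infty$. They have height less than $k$, and the generating function of their total size at $z=e^{-\theta/b_p}$ is
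\[
g'(q_k(z))/\beta_k=\big(1-\Psi_p'(v_k^\theta)/n\big)/\beta_k\longrightarrow1 .
\]
So they take a negligible time in the rescaled contour. As $\ep$ is arbitrary, Proposition \ref{rooted} shows that under $\hQ$ the $b_p$-contour converges to the concatenation of two independent samples of $\bP^\Psi$. By Lemma \ref{skeleton} and \eqref{atom}, the indicator that $\rT_p$ is a path converges jointly to the indicator that the limit is the segment.

Since $Q_p$ is $\hQ$ biased by $A$, it now suffices to prove that
\begin{equation}\label{Aone}
\hQ\big[\,|A-1-\un_{\{\rT_p\text{ is a path}\}}|\,\big]\longrightarrow0 .
\end{equation}
By Lemma \ref{skeleton}, $\limsup\eta$ is at most \eqref{atom}, which is less than $1$. Lemma \ref{sym}(ii) then gives $\hQ[A;K\ge3]\le C\,\hQ(K\ge3)\to0$. On $\{K=2\}$ we have $A\le2$. Equality holds for the path, and it requires the two tall trees to be equal. If $L=\infty$, then $\eta\to0$, so they differ whp. If $L<\infty$, then whp the list has only two trees. By Lemma \ref{skeleton} with $\ep=0$, the probability that they are equal and have $|\sigma|>1$ tends to $0$. This proves \eqref{Aone}.

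\paragraph{The limit determines the profile.} Under $\bQ^\Psi$, the root is the center of the coded tree, so it is determined by the metric. Let $\ep\in(0,1)$. As $c_2>0$, the $\ep$-erased tree has exactly three leaves with positive probability. Given this event, \eqref{density} shows that its total length minus $2(1-\ep)$ has a density proportional to $(1-\ep-y)e^{c_1y}$ on $(0,1-\ep)$. Hence the tree is not almost surely a star, and (d) implies (a). Moreover, its law determines $c_1=\phi'(\ep)$ for every $\ep$. It therefore determines $f$, and then $\Psi$.

\paragraph{Tight sequences.} To finish, we describe every tight sequence up to extraction.

\begin{lem}\label{laplace}
Let $k=\fl{\ep n}$ with $0\le\ep<1$, and suppose that $N_k$ is tight under $\hQ$. The following hold in $\hQ$-probability. If $\beta_k^n\to\infty$, then the chains of $R_k\rT_p$ that end at leaves have length $n-k-o(n)$, and the other chains have length $o(n)$. If $\beta_k^n\to0$, then the total length of $R_k\rT_p$ is $2(n-k)+o(n)$.
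\end{lem}
\pf condition on the shapes of the trees in the erased list, and let $E$ be their total number of vertices. The vector $\ell$ has probabilities proportional to $\beta_k^{|\ell|}$, where $|\ell|=\sum_u\ell_u$. The constraint is that all trees have height at most $n-k$, with equality for at least two. So there are $O(n^{E-2})$ possible vectors.

Fix a small $\delta>0$ and two leaves $u',u''$ in different trees. We choose all the other coordinates, and then adjust $\ell_{u'}$ and $\ell_{u''}$ so that $u'$ and $u''$ have height $n-k$. In the first case, take $\ell_u\le\delta n$ when $u$ is not a leaf, and $n-k-\ell_u\in[(E+1)\delta n,(E+2)\delta n]$ when $u$ is a leaf. This gives at least $(\delta n-1)^{E-2}$ vectors with $|\ell|\ge N_k(n-k)-C\delta n$, where $C$ depends only on $E$. Hence the event $|\ell|\le N_k(n-k)-(C+1)\delta n$ has probability $O(\beta_k^{-\delta n})$, which tends to $0$. Summing the heights of the leaves gives $|\ell|+\sum_{u\text{ not a leaf}}\ell_u\le N_k(n-k)$, and the first claim follows. In the second case, take all free coordinates in $[0,\delta n]$ and argue in the same way. \cqfd

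\begin{lem}\label{cases}
Suppose that $\rT_p/n$ is GH-tight under $Q_p$. Then $A$ is tight, and
\begin{equation}\label{flat}
\beta_{\fl{hn}}/\beta_{\fl{\ep n}}=1+O(1/n)\qquad\text{for all }0<\ep<h<1 .
\end{equation}
Every subsequence has a further subsequence along which one of the following holds.
\begin{itemize}
\item[(I)] Condition (b) is satisfied.
\item[(II)] $\rT_p$ is a path whp.
\item[(III)] $w_1^{\,n}\to\infty$, $N_0$ is tight, and the GH distance from $\rT_p/n$ to the star with $N_0$ arms tends to $0$ in probability.
\item[(IV)] $\beta_{\fl{hn}}^{\,n}\to0$ for all $h\in(0,1)$, and $\rT_p/n$ converges to the segment.
\end{itemize}
\end{lem}
\pf let $k=\fl{\ep n}$. Each leaf of $R_k\rT_p$ has a descendant at distance $k$, and these descendants are at least $2k$ apart. So $N_k$ is tight under $Q_p$, and so is $A\le K\le N_k$. By Lemma \ref{sym}(i), we may work under $\hQ$. The first tall tree $\tau$ has law $P_n$, so $N_k$ is also tight under $P_n$.

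Let $u_n$ be the root of $\tau$, and let $u_{j-1}$ be the first child of $u_j$ whose subtree has height $j-1$. For $k<j\le n$, consider the event that $u_j$ has at least two children in $R_k\tau$. Since the weights factorize, these events are independent, with probabilities $1-\beta_kd_{j-1}/d_j$. At most $N_k$ of them occur, and a tight sum of independent Bernoulli variables has bounded mean. By \eqref{convex}, we get $(n-i)(1-\beta_k/\beta_i)\le C$ for $k\le i<n$. This proves \eqref{flat}. We extract a subsequence along which $n\log\beta_{\fl{n/2}}\to a\in[-\infty,\infty]$.

\smallskip
\emph{Case $a=-\infty$.} By \eqref{flat}, the second part of Lemma \ref{laplace} applies for every $\ep>0$. This gives (IV).

\smallskip
\emph{Case $a\in\mathbb R$.} Let $k=\fl{n/4}$ and $d=d_{2k}$. By \eqref{flat} and \eqref{convex}, $\log(d_{\fl{hn}}/d)$ is bounded, locally uniformly in $h\in(0,1)$. In particular $q_{2k}-q_k\ge nd/C$. Taylor's formula gives $jw_j^{[k]}(q_{2k}-q_k)^{j-1}\le\beta_{2k}-\beta_k=O(1/n)$ for $j\ge2$. Hence
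\begin{equation}\label{apriori}
w_j^{[k]}\le C_j\,d\,(nd)^{-j}\quad(j\ne1),\qquad P_n\big(R_k\tau=(\sigma,\ell)\big)\le C_\sigma\,n^{1-|\sigma|}\,d/d_n .
\end{equation}
Each shape admits $O(n^{|\sigma|-1})$ vectors $\ell$, and the shape is tight. So $d_n=O(d)$. Conversely $d_n\ge\beta_k^{n-2k}d\ge d/C$. By log-convexity, along a further subsequence $d_{\fl{hn}}/d_n\to f(h)\in(0,\infty)$ for all $h\in(0,1)$.

For $\delta<1/2$, each shape admits at most $C_\sigma(\delta n+1)n^{|\sigma|-2}$ vectors with $\ell_\varnothing\le\delta n$. By \eqref{apriori} and tightness, $\limsup P_n(\ell_\varnothing\le\delta n)$ tends to $0$ with $\delta$. As $\beta_k=1+O(1/n)$, the first formula in \eqref{trunk} yields $f(1-)=1$.

Let $p$ be even. Then $\rho_p\ge\beta_k$, and $q_{n+1}-q_k=O(nd)$ by log-convexity. The probability that the erased list has exactly $j\ge3$ trees is at most
\[
\frac{w^{[k]}_{j-1}}j\binom j2\frac{d_n^2\,(q_{n+1}-q_k)^{j-2}}{\hZ}=O(1/n).
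\]
By tightness, the erased list has two trees whp. The second formula in \eqref{trunk} gives $\rho_p\to1$.

If $\log f$ is not affine, (I) holds. Otherwise $L=\int_0^1f<\infty$. Lemma \ref{analytic} then shows that \eqref{path} with $k=0$ tends to $\exp(2\phi(0+)+2\phi'(0+))=1$, and (II) holds.

\smallskip
\emph{Case $a=+\infty$.} Let $k=\fl{n/4}$ and $i\in\{k,2k\}$. Put $\kappa=\beta_i-1$ and $D=q_{i+k}-q_i$. Then $n\kappa\to\infty$ and $\beta_i^k\to\infty$. By \eqref{convex}, \eqref{flat} and the convexity of $g'$,
\[
D\ge d_i\,\frac{\beta_i^k-1}\kappa,\qquad g''(q_i)\le\frac{\beta_{i+k}-\beta_i}D\le\frac{C\beta_i}{nD}.
\]
So $d_i\,g''(q_i)/\kappa^2\to0$. If $x=2d_i/\kappa$ were at most $q_i$, we would have for large $p$
\[
g(q_i-x)-(q_i-x)\le d_i-\kappa x+\tfrac12g''(q_i)x^2<0,
\]
which contradicts \eqref{convex}. Hence $q_i<2d_i/\kappa=o(D)$.

For $i=k$, this gives $q_k/q_{2k}\to0$. For $i=2k$, it gives $\beta_{2k}-w_1\le q_{2k}\,g''(q_{2k})=o(\beta_{2k}/n)$. Therefore $w_1^{\,n}\sim\beta_{2k}^{\,n}\to\infty$. Moreover, for all $j\le2k$, a tree with law $P_j$ has a single leaf with probability $w_1^jd_0/d_j\ge(w_1/\beta_{2k})^n\to1$.

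Let $M$ be the number of trees that $R_{2k}$ removes at the vertices of $R_{2k}\rT_p$ other than its leaves. Given $M$, they are independent with law $P_{<2k}$. Each has height at least $k$ with probability $1-q_k/q_{2k}\to1$, and in that case it contributes to $N_k$. So $M$ is tight. It follows that $N_0=M+N_{2k}$ whp, and $N_0$ is tight. Lemma \ref{laplace} with $\ep=0$ gives (III). \cqfd

\paragraph{Condition (a) implies (c).} The stars form a closed discrete set for the GH distance, so (a) rules out (II), (III) and (IV). Thus every subsequence has a further subsequence along which (c) holds for some $\Psi$. The limit in (a) is then the tree coded under $\bQ^\Psi$, so $\Psi$ does not depend on the subsequence. Hence (c) holds along the whole sequence. The same uniqueness shows that the profiles in (c) and (d) agree. \cqfd

\section{Proof of Theorem \ref{degen}}

\paragraph{Proof of (i) and (ii).} Let $k=\fl{\ep n}$. If $N_k\ge3$, then $\rT_p$ contains a tripod with arms of length $k$, and $\rT_p/n$ is bounded away from the segment. So $\rT_p/n$ converges to the segment if and only if, for every $\ep$, $R_k\rT_p$ is a path whp under $Q_p$. In that case $A\le2$ whp. Now (i) follows from Lemma \ref{sym}(i) and \eqref{path}.

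If the limit is a star with $\bP(N\ge3)>0$, only case (III) of Lemma \ref{cases} can occur. This gives the necessity in (ii). Conversely, if $N_0$ converges in law, then $A\le N_0$ is tight. We conclude by Lemma \ref{sym}(i) and Lemma \ref{laplace} with $\ep=0$. \cqfd

\paragraph{The list in (iii) is complete.} Write $b=b_p$. Convergence of the contours implies that $\rT_p/n$ and $|\rT_p|/b$ are tight. We pass to a subsequence along which $n/b\to c\in[0,\infty)$ and one case of Lemma \ref{cases} holds.

In case (I), the $(q_n/d_n)$-contour converges to $\bQ^\Psi$. Both limits have positive and finite durations, so $b\,d_n/q_n$ converges in $(0,\infty)$ along a subsequence, and the claim follows. In cases (II) and (III), Lemma \ref{laplace} shows that the $n$-contour is asymptotically a concatenation of $N_0$ tents of duration $1$. The limit is then a concatenation of tents of duration $c$, and $c>0$ because its height is $1$.

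Consider case (IV). By a diagonal argument, we choose even integers $k\to\infty$ with $k=o(n)$, such that $R_{k/2}\rT_p$ is a path whp and $\beta_k^k\to0$. Write $\beta_k=1-\kappa$. Then $k\kappa\to\infty$, and hence $b\kappa\to\infty$. By \eqref{pathbound}, $\beta_{k/2}/\beta_k=1-o(1/n)$.

We work under $\hQ\le CQ_p$, given that $R_k\rT_p$ is a path, which we orient by the central edge. Its two ends carry trees with law $P_k$. Its $p-2k-1$ inner vertices carry i.i.d.\ pairs of forests, one on each side. This includes the center when $p$ is even, since cutting the list at the chosen tall tree cancels the factor $1/j$ in $\gamma_j$.

\smallskip
\emph{The end trees are negligible.} Fix $\theta>0$, and put
\[
z=e^{-\theta/b},\qquad r_j=q_j(z)/q_j\quad(j\geq 1),\qquad\chi=z\,g'(r_kq_k)/\beta_k .
\]
By \eqref{divided}, $\chi^{p-2k-1}$ is the generating function at $z$ of the number of vertices outside the end trees. Tightness of $|\rT_p|/b$ gives $\chi=1-O(1/n)$.

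For a power series $F$ with nonnegative coefficients and $r\le1$, the ratio $F(rs)/F(s)$ is nonincreasing in $s$. Since $r_1=z$ and $r_{j+1}=z\,g(r_jq_j)/g(q_j)$, induction shows that $r_j$ is nonincreasing. Using also $F=g'$, we obtain
\begin{equation}\label{mono}
q_j(z)\ge r_kq_j\quad(j\le k),\qquad\qquad z\,g'(r_ks)\ge\chi\,g'(s)\quad(0\le s\le q_k).
\end{equation}
A first divided difference of $g$ is an average of $g'$. So for $1\le j\le k$,
\[
d_j(z)/d_{j-1}(z)=z\,g[q_{j-1}(z),q_j(z)]\ge\chi\,g[q_{j-1},q_j]=\chi\,d_j/d_{j-1}.
\]
Hence $d_k(z)/d_k\ge z\chi^k\to1$, and the end trees have size $o(b)$ in probability.

\smallskip
\emph{A law of large numbers for the other trees.} For $1\le j<k$,
\[
1-r_{j+1}=(1-z)+\pi_j(1-r_j),\qquad\pi_j:=z\,\frac{q_j}{q_{j+1}}\,g[r_jq_j,q_j]\le1-\kappa .
\]
The sequence $(d_i)_{i\le k}$ decreases, so $q_j/q_{j+1}\ge j/(j+1)$. For $j\ge k/2$, \eqref{mono} then gives $\pi_j\ge(1-2/k)\chi\beta_{k/2}=1-\kappa(1+o(1))$. As $k\kappa\to\infty$, we get $1-r_k\sim\theta/(b\kappa)$, and so $r_k^{\fl{xb\kappa}}\to e^{-\theta x}$. In other words, the total size of $\fl{xb\kappa}$ independent trees with law $P_{<k}$, divided by $b$, tends to $x$ in probability. By monotonicity, this holds locally uniformly in $x$.

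\smallskip
\emph{The limit under $\hQ$.} Let $X_i^1$ and $X_i^2$ be the numbers of trees on the two sides of the $i$-th inner vertex. By the law of large numbers above, $\sum_i(X_i^1+X_i^2)/(b\kappa)$ is tight. So along a subsequence, the walk $x\mapsto(b\kappa)^{-1}\sum_{i\le xn}(X_i^1,X_i^2)$ converges to a two-dimensional subordinator. Given $X_i^1+X_i^2=j$, the variable $X_i^1$ is uniform on $\{0,\dots,j\}$. As $b\kappa\to\infty$, the jumps of the limit are split uniformly. The two drifts agree by symmetry.

Add a drift $c/2$ to each side for the edges of the path, and call the result $(S^1,S^2)$. The rescaled time at which the exploration has made $\fl{xn}$ steps along the path then converges, as a process, to $V(x)$. If $V$ were constant on an interval with positive probability, the contour would move a macroscopic distance in time $o(1)$, which contradicts its tightness. So $S$ is strictly increasing, and the inverse clocks converge uniformly. All erased parts have height $o(n)$. Therefore the contour converges to $\bM^{S,0}$ under $\hQ$.

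\smallskip
\emph{The limit under $Q_p$.} We have $A\le2$ whp under both laws. So, up to $o(1)$ in total variation, $Q_p$ is $\hQ$ biased by $1+\un_{\{A=2\}}$. Along a subsequence, the law of the contour under $\hQ$, restricted to $\{A=2\}$, converges to a measure $\bM'\le\bM^{S,0}$. It is carried by the closed set of concatenations of two identical functions. Under $\bM^{S,0}$, such a function can arise only if the set of jump times of $S$ is symmetric about $1$, which almost surely forces this set to be empty. When $S$ has no jump, $H$ is deterministic. So $\bM'$ is $\omega$ times the restriction of $\bM^{S,0}$ to this event, for some $\omega\in[0,1]$. The limit under $Q_p$ is $\bM^{S,\omega}$. \cqfd

\paragraph{All the laws in (iii) occur.} For $\bQ^\Psi$, this is part of Theorem \ref{main}.

For tents, let $p=2n+2$, and let $\nu$ be a finitely supported law on $\{2,3,\dots\}$ with $\nu_2>0$. Set $w_0=1$ and $w_{j-1}=B^{1-(j-2)n}\nu_j/\nu_2$ for $j\ge2$. Finitely many trees have positive weight. If such a tree has $I$ inner vertices, the exponent of $B$ in its weight is $I-(N_0-2)n$. This is at most $2n+1$, with equality only when the tree consists of $N_0$ arms of length $n+1$. As $B\to\infty$ with $p$ fixed, $\rT_p$ becomes such a tree, and $N_0$ has law $\nu$ in the limit. A diagonal choice of $B$ and $\nu$, with $b_p=n/c$, gives any law for $N$.

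For $\bM^{S,\omega}$, let $\nu$ be a finitely supported law on $\{0,1,\dots\}$. Set $w_0=1$ and $w_j=\delta\nu_{j-1}/j$ for $j\ge1$. As $\delta\to0$ with $p$ fixed, only the trees with $p-1$ inner vertices survive. Under $\hQ$, the numbers of extra leaves at these vertices are then independent. They have law $\nu$ and are split uniformly between the two sides, except at the two extreme vertices, where they are stochastically smaller. Choose $b_p$ and $\nu=\nu^{(p)}$ so that the rescaled cumulative sizes converge to $S$. By the argument above, the subsequential limits are of the form $\bM^{S,\omega}$.

The value of $\omega$ matters only if $S$ has a finite L\'evy measure, in which case it has a drift $c>0$. We then take $b_p=n/c$. We let $\nu$ consist of $1/n$ times a discretization of the L\'evy measure on the scale $b_p$, a mass $x/n$ at $1$, and the remaining mass at $0$. Given that no large jump occurs, $A=2$ with limiting probability $e^{-2x}$, which is the probability of having no extra leaf. So $\omega=e^{-2x}$. Letting $x\to\infty$ slowly gives $\omega=0$. \cqfd

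\section{Proof of Corollary \ref{fixed}}\label{pfcor}

If $\rT_p/n$ converges, \eqref{flat} gives $\beta_{2k}/\beta_k=1+O(1/k)$, so $(\beta_k)$ is bounded. Since $g$ is not affine, $(q_k)$ is bounded too, and it increases to the smallest fixed point $\xi$ of $g$. We may thus assume in both directions that $\xi$ exists. Replacing $w$ by $\mu$ multiplies every $W(t)$ by $\xi^{-2}$, so we take $w=\mu$. Then $q_k\uparrow1$ and $\beta_k\uparrow m\le1$. In particular, case (III) of Lemma \ref{cases} is impossible.

If the limit is the segment, then \eqref{pathbound} with $n=4k$ and $i=2k$ gives $\beta_{2k}/\beta_k=1+o(1/k)$. Summing over dyadic scales, we get
\begin{equation}\label{small}
m-\beta_k=o(1/k).
\end{equation}

\paragraph{The case $m<1$.} Case (I) is excluded by \eqref{cj}, so the only possible limit is the segment, and \eqref{small} is necessary. Conversely, assume \eqref{small}. The right side of \eqref{path} is at least $(\beta_k/m)^p$, which tends to $1$ for $k=\fl{\ep n}$. By \eqref{KK},
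\[
Q_p[A]\le\hQ[A^2]\le2\,\hQ[K(K-1)]\le4m/\beta_n .
\]
So Theorem \ref{degen}(i) applies.

Since $\log(1-q_k)\sim k\log m$, condition \eqref{small} is equivalent to $m-g'(1-1/x)=o(1/\log x)$. Put $\overline m(x)=\sum_{j>x}j\mu(j)$. For $x\ge2$,
\[
\tfrac12\,\overline m(x)\le m-g'(1-1/x)\le x^{-1/2}+\overline m(x^{1/2}).
\]
Thus \eqref{small} is equivalent to the tail condition in (2).

\paragraph{The case $m=1$.} Here $\beta_n\le\rho_p\le1$, so $\rho_p\to1$. The function $\varphi(x)=g(1-x)-1+x$ is increasing, and
\begin{equation}\label{stable}
\Psi_p(\lam)=\varphi(1-q_n+\lam nd_n)\big/\varphi(1-q_n).
\end{equation}
By the classical Tauberian theorems \cite{BGT}, (1) holds if and only if $\varphi$ varies regularly at $0$ with index $\alpha\in(1,2]$. In that case Slack \cite{Sl} proved that $n\varphi(1-q_n)\sim(1-q_n)/(\alpha-1)$. Since $d_n=\varphi(1-q_n)$, we get $\Psi_p(\lam)\to(1+\lam/(\alpha-1))^\alpha$. By Theorem \ref{main} and \eqref{tilt} with $\theta=0$, the limit is the unrooted stable tree.

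Conversely, suppose that $\rT_p/n$ converges. Condition \eqref{small} would give $d_k=k^{-o(1)}$, which contradicts $\sum_kd_k=1$. So the limit is not the segment, and by Lemma \ref{cases} condition (b) holds. The convergence in (b) is locally uniform and the weights are fixed, so $f(hh')=f(h)f(h')$. Thus $f(h)=h^{-\gamma}$, and $(d_k)$ varies regularly with index $-\gamma$. Summability gives $\gamma\ge1$.

The value $\gamma=1$ would give $\Psi(\lam)=e^\lam$, which violates \eqref{profile}. So $\Psi(\lam)=(1+\lam/(\alpha-1))^\alpha$ with $\alpha=\gamma/(\gamma-1)>1$, and $\Psi'''\le0$ forces $\alpha\le2$. Karamata's theorem gives $nd_n\sim(1-q_n)/(\alpha-1)$. By \eqref{stable}, $\varphi(y(1-q_n))/\varphi(1-q_n)\to y^\alpha$ for all $y\ge1$. As $\varphi$ is monotone and $1-q_{n+1}\sim1-q_n$, it varies regularly with index $\alpha$. This is (1). \cqfd

\begin{thebibliography}{99}\small

\bibitem{AD09} R.~Abraham and J.-F.~Delmas. Williams' decomposition of the L\'evy continuum random tree and simultaneous extinction probability for populations with neutral mutations. \emph{Stochastic Process. Appl.} 119 (2009).

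\bibitem{AD26} R.~Abraham and J.-F.~Delmas. Coupling some conditioned L\'evy trees with the Kesten tree. arXiv:2607.01877.

\bibitem{Al} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993).

\bibitem{BCR} J.~Bertoin, N.~Curien and A.~Riera. Self-similar Markov trees and scaling limits. arXiv:2407.07888.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{DLG} T.~Duquesne and J.-F.~Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).

\bibitem{DWa} T.~Duquesne and M.~Wang. Decomposition of L\'evy trees along their diameter. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 539--593.

\bibitem{DWi} T.~Duquesne and M.~Winkel. Hereditary tree growth and L\'evy forests. \emph{Stochastic Process. Appl.} 129 (2019). arXiv:1211.2179.

\bibitem{EPW} S.~N.~Evans, J.~Pitman and A.~Winter. Rayleigh processes, real trees, and root growth with re-grafting. \emph{Probab. Theory Related Fields} 134 (2006).

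\bibitem{Fe} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{GK} J.~Geiger and G.~Kersting. The Galton--Watson tree conditioned on its height. In \emph{Probability Theory and Mathematical Statistics} (Proc. 7th Vilnius Conference), 1999.

\bibitem{Ke} H.~Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22 (1986).

\bibitem{LG} J.-F.~Le Gall. It\^o's excursion theory and random trees. \emph{Stochastic Process. Appl.} 120 (2010).

\bibitem{LGLJ} J.-F.~Le Gall and Y.~Le Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} 26 (1998), 213--252.

\bibitem{Ne} J.~Neveu. Erasing a branching tree. \emph{Adv. in Appl. Probab.}, supplement (1986).

\bibitem{RS} L.~Ramzews and B.~Stufler. Simply generated unrooted plane trees. arXiv:1808.08140.

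\bibitem{Sl} R.~S.~Slack. A branching process with mean one and possibly infinite variance. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968).

\bibitem{W} M.~Wang. Scaling limits for a family of unrooted trees. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13 (2016), 1039--1067. Statements are numbered as in arXiv:1604.08287.

\end{thebibliography}

\end{document}
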